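\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\MT}{\mathcal{MT}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hf}{\widehat{f^*MT}}
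\newcommand{\hM}{\widehat{MT}}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}

\title{The limit of the generalized stable EHP spectral sequence over a non-compact base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"okstedt and Svane attached to every stable vector bundle an inverse system of spectra which generalizes Mahowald's system of stunted projective spaces. They determined its limit over a compact base and over $BO$, and obtained partial results over $BSO$. We determine the limit over $BSO$ and $BSpin$. Its homotopy ring arises from the cobordism ring by inverting a projective plane and completing with respect to the number of stable vector fields. Its homotopy type is a product of Eilenberg--MacLane spectra and connective real $K$-theories. For bundles of finite rank over any base of finite type, we show that their generalization of Lin's theorem holds if and only if the cohomology of the base is locally finite over the Steenrod algebra.
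\end{abstract}

\section{Introduction}
The stable EHP spectral sequence converges to the homotopy groups of an inverse limit of stunted projective spectra. A theorem of Lin \cite{lin} identifies this limit, after one suspension, with the $2$-completed sphere spectrum.

In \cite{BS}, B\"okstedt and Svane extended the construction to an arbitrary map $f:X\to BO$. The sphere is replaced by the Thom spectrum $f^*MT$ of the negative of the bundle, the limit by a spectrum $\hf$, and there is a map
\[
\varphi: f^*MT\to \hf .
\]
They proved that $\varphi$ is a $2$-completion when $X$ is a finite complex (\cite{BS}, Theorem 4.4). For $X=BO$ they found that the limit is not bounded below, and they computed its homotopy groups. For $X=BSO$ they expressed the $E_2$-term of an Adams spectral sequence through two graded groups which remained undetermined, and they left open whether this spectral sequence collapses. The limit in their third example, $X=BSpin$, was not computed.

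We complete the calculation in these examples. Write $\Omega_*$ for the oriented or the spin cobordism ring and $\xi$ for the class of $\mathbb{C}P^2$ or $\mathbb{H}P^2$, respectively. Let $F^r\subseteq\Omega_*[\xi^{-1}]$ be spanned by the fractions $[Y]/\xi^k$ such that the tangent bundle of the manifold $Y$ is stably isomorphic to a bundle of rank $\dim Y-r$. Theorem \ref{main} says that the Adams spectral sequence collapses, that
\begin{equation}\label{completion}
\pi_*(\hM)\cong\varprojlim_r\ \Omega_*[\xi^{-1}]/F^r
\end{equation}
as graded rings, and that
\begin{align*}
\widehat{MTSO}&\simeq\prod_{j\in\Z}\prod_{\N}\big(\Sigma^{4j}H\Z_2^\wedge\times\Sigma^jH\Z/2\big),\\
\widehat{MTSpin}&\simeq\prod_{j\in\Z}\prod_{\N}\big(\Sigma^{8j}ko^\wedge_2\times\Sigma^{8j}ko\langle2\rangle^\wedge_2\times\Sigma^jH\Z/2\big).
\end{align*}
The proof covers $BO$ at the same time.

We also find the exact range of validity of the compact theorem. Let $f$ classify a bundle of finite rank over a space of finite type. Theorem \ref{finite} says that $\varphi$ is a $2$-completion if and only if every class in $H^*(X;\Z/2)$ generates a finite module over the Steenrod algebra $\A$. When this fails, the limit is described by Lannes' functor $T$. It is a Thom spectrum over a model for the space of maps $\R P^\infty\to X$ whenever a suitable model exists.

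For the trivial bundle, these are statements about the Segal conjecture. In that case the sufficiency of local finiteness is due to Burklund and Subramanian \cite{BuS}, see also \cite{Su}, and classifying spaces were treated by May, Snaith and Zelewski \cite{MSZ}. The use of $T$ in such questions goes back to Lannes \cite{lannes}. The products above may be compared with the Tate spectra of $ko$ and $tmf$, computed in \cite{DM2} and \cite{BR}.

In Section \ref{tate} we identify $\hf$ with a Tate construction. Its continuous cohomology is a module over $\A$ and over $\Z/2[t,t^{-1}]$. In Section \ref{alg} we show that such modules are equivalent to $\A$-modules graded by the $2$-adic integers, and that only the germs at the ordinary integers contribute to $\Ext$. This gives a formula for the $E_2$-term which is valid for every $f$. It takes the place of the Singer construction, which was used in \cite{BS} for compact $X$.

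Section \ref{rank} treats bundles of finite rank and Section \ref{univ} the universal bundles. At the end we show that the two obvious further generalizations are false: \eqref{completion} fails for $BSp$, and local finiteness is not sufficient for arbitrary stable bundles. We do not determine the limit for $BSp$ or $BString$.

\section{The inverse systems}\label{tate}
This section recalls the construction of \cite{BS} and rewrites it in equivariant terms. Throughout the paper, $X$ has finite type, that is, the homotopy type of a CW complex with finitely many cells in each dimension. We take $f:X\to BO$ to be a fibration. Cohomology has coefficients in $\F=\Z/2$, and $H^*(X)$ is the direct sum of the groups $H^j(X)$.

\subsection{The limit as a Tate construction}
Let $E$ be the virtual bundle of rank zero classified by $f$, and let $E_d$ be the bundle of rank $d$ over $X_d=f^{-1}(BO(d))$. The Thom spectrum of $d-E_d$ is denoted by $f^*MT(d)$. The direct limit $f^*MT$ is the Thom spectrum of $-E$, with Thom class $\bar u$ in degree zero.

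Let $V_r(F)$ be the space of orthonormal $r$-frames in a Euclidean space $F$. Its cone $CV_r(F)$ consists of the orthogonal frames whose vectors have a common length at most one. The cofiber of $f^*MT(d-r)\to f^*MT(d)$ is
\[
f^*MT(d,r)=\hocolim_{x\in X_d}\ S^{d-E_{d,x}}\wedge CV_r(E_{d,x})/V_r(E_{d,x}).
\]
An orthogonal multiplication $\R^r\times\R^N\to\R^N$ gives a map $\Sigma^Nf^*MT(d,r)\to f^*MT(d+N,r)$ by
\begin{equation}\label{period}
\big((v_i)_i,\,y\big)\mapsto\big(\sqrt{1-|y|^2}\,v_i+e_iy\big)_i,\qquad y\in D^N .
\end{equation}
The multiplication for $r+1$ is chosen to restrict to a sum of copies of the one for $r$. The spectra of \cite{BS} are
\begin{gather*}
f^*\MT(d,r)=\varinjlim_l\Sigma^{-lN}f^*MT(d+lN,r),\\
\hf(d)=\varprojlim_rf^*\MT(d,r),\qquad \hf=\varinjlim_d\hf(d).
\end{gather*}
The map $\varphi$ is obtained by putting $v_i=0$ in \eqref{period}.

Let $\sigma$ be the sign representation of the group $C_2$ of order two. From now on, $Y$ denotes the Thom spectrum of $E\otimes\sigma-E$ over $X$, with its $C_2$-action. The next proposition rests on the interpretation of obstructions to vector fields as equivariant Euler classes, for which see Crabb \cite{crabb}.

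\begin{prop}\label{model}
There are compatible equivalences
\begin{gather*}
f^*\MT(d,r)\simeq F(S(r\sigma)_+,S^{d\sigma}\wedge Y)^{hC_2},\\
\hf(d)\simeq(S^{d\sigma}\wedge Y)^{hC_2},\qquad \hf\simeq Y^{tC_2},
\end{gather*}
under which $\varphi$ is induced by the inclusions $S^0\to S^{E_{d,x}\otimes\sigma}$. The map $f^*MT(d,r)\to f^*\MT(d,r)$ is an isomorphism on $\pi_j$ for $j<2(d-r)-2$.
\end{prop}

\begin{proof}
A frame $(v_i)$ in $F$ defines the odd map $u\mapsto\sum u_iv_i$ on the sphere $S(r\sigma)$. This gives an $O(F)$-equivariant map
\[
\Sigma^\infty CV_r(F)/V_r(F)\to F(S(r\sigma)_+,S^{F\otimes\sigma})^{hC_2}.
\]
Let $\dim F=d$. By \cite{HH}, the inclusion of $V_r(F)$ into the space of odd maps $S^{r-1}\to S(F)$ is $(2(d-r)-1)$-connected. Together with the Freudenthal theorem, this shows that our map is an isomorphism on $\pi_j$ for $j\leq 2(d-r)-2$.

Since $S(r\sigma)$ is a finite free complex, $F(S(r\sigma)_+,-)^{hC_2}$ commutes with homotopy colimits. Applying the map fiberwise, we obtain
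\begin{equation}\label{compare}
f^*MT(d,r)\to F(S(r\sigma)_+,S^{d\sigma}\wedge Y)^{hC_2}.
\end{equation}
As $X_d\to X$ is $d$-connected, this is an isomorphism on $\pi_j$ for $j<2(d-r)-2$.

The odd map defined by the frame \eqref{period} is $u\mapsto(\sqrt{1-|y|^2}\sum u_iv_i,\,uy)$. Hence \eqref{compare} carries the periodicity map to the equivalence induced by the isomorphism of equivariant bundles
\[
S(r\sigma)\times\R^N\to S(r\sigma)\times N\sigma,\qquad (u,y)\mapsto(u,uy).
\]
The direct limit over $l$ yields the first equivalence. It commutes with increasing $d$. It also commutes with decreasing $r$, by the choice of the multiplications. The other equivalences follow by taking limits. The zero frame corresponds to $S^0\to S^{F\otimes\sigma}$, which identifies $\varphi$.
\end{proof}

The functor $E\mapsto S^{E\otimes\sigma-E}$ from $BO$ to genuine $C_2$-spectra is symmetric monoidal. Thus $Y$ is a ring spectrum when $f$ is a loop map, and it is commutative when $f$ is an infinite loop map. By the proposition, $\varphi$ is the canonical map from the geometric fixed points of $Y$ to $Y^{tC_2}$, so it is then a ring map. Related ring maps from Thom spectra to Tate spectra are studied in \cite{CL}.

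\subsection{The Adams spectral sequence}
Put $Y[d]=\Sigma(S^{d\sigma}\wedge Y)_{hC_2}$. This is the suspension of the Thom spectrum of $E\otimes L-E+dL$ over $X\times\R P^\infty$, where $L$ is the tautological line bundle. The norm sequence reads
\[
\hf(d)\to\hf\to Y[d].
\]
Since $Y[d]$ is $d$-connected, $\hf(d)$ and $\hf$ have the same homotopy groups below dimension $d$. We therefore state all results for $\hf$.

The inclusion $S^0\to S^\sigma$ is non-equivariantly null, so $\hf$ is the homotopy limit of the $Y[d]$ as $d\to-\infty$. For $d$ odd, $C_2$ acts by $-1$ on the integral homology of $S^{d\sigma}\wedge Y$. The homotopy groups of $Y[d]$ are then finite $2$-groups. Consequently, if $K$ is a bounded below spectrum of finite type with skeleta $K^{(j)}$, then
\[
[K,\hf]=\varprojlim_{j,d}\,[K^{(j)},Y[d]]
\]
is a profinite group.

Let $P=\F[t,t^{-1}]$ with $t=w_1(L)$, let $U$ be the Thom class of $E\otimes L-E$, and put
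\[
W_f=(H^*(X)\otimes P)\cdot U,\qquad\text{so that}\qquad\varinjlim_dH^*(Y[d])=\Sigma W_f .
\]
This is the module $WH^*$ of \cite{BS}, with $\tilde w_l=\Sigma t^{l-1}U$. By Proposition \ref{model}, $\varphi^*$ multiplies by the Euler class $e(E)=\sum_iw_i(E)t^{-i}$ and takes the coefficient of $t^{-1}$. In other words,
\begin{equation}\label{phistar}
\varphi^*(a\tilde w_l)=aw_l(E)\bar u .
\end{equation}

We use the following result, see \cite{LNR}, Proposition 2.2. Consider a tower of bounded below spectra whose cohomology is finite in each degree. The inverse limit of their Adams spectral sequences is a spectral sequence converging strongly to the homotopy groups of the $2$-completed homotopy limit. Its $E_2$-term is $\Ext_\A$ of the direct limit of the cohomology groups. Its terms are profinite and its differentials are continuous. In our case it has the form
\begin{equation}\label{ass}
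E_2^{s,q}=\Ext_\A^{s,q}(\Sigma W_f,\F)\Longrightarrow\pi_{q-s}(\hf).
\end{equation}

\section{Algebraic approach}\label{alg}
We now replace $\Sigma W_f$ by a module with the same $\Ext$-groups which is much closer to $H^*(f^*MT)$. A precursor of the $2$-adic gradings below is the splitting of $\A\otimes_{\A(n)}P$ in \cite{LDMA}.

\subsection{Modules with a 2-adic grading}
\begin{defi}
A $2$-adically graded module is an ungraded $\A$-module $\cM$ with a $\Z/2^e$-grading for each $e\geq0$, each refining the previous one, such that $\Sq^i$ has degree $i$. Its module of germs is the graded $\A$-module $M$ given by
\[
M^q=\varinjlim_e\cM^{q\bmod2^e},\qquad q\in\Z,
\]
where the limit is taken along the projections.
\end{defi}

For a graded module $L$, both $L=\bigoplus_jL^j$ and $\widehat L=\prod_jL^j$ are $2$-adically graded. The module of germs of $L$ is $L$ itself. Passing to germs is an exact functor which commutes with direct sums, and it is left adjoint to the exact functor $L\mapsto\widehat L$.

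For a commutative $\F$-algebra $R$, let $G(R)$ be the group, under composition, of additive polynomials $g(x)=\sum g_ix^{2^i}$ such that $g(x)-x$ has nilpotent coefficients. A representation of $G$ is a vector space $V$ with operators $g^*$ on $V\otimes R$, natural in $R$, such that $g^*h^*=(h\circ g)^*$.

By Milnor \cite{milnor}, the representations of the subgroup $g_0=1$ are the ungraded $\A$-modules, with
\[
g^*=\sum g_1^{r_1}g_2^{r_2}\dotsm\Sq(r_1,r_2,\dots).
\]
The subgroup of the polynomials $g_0x$ is the union of the group schemes $\mu_{2^e}$, so its representations are the compatible systems of $\Z/2^e$-gradings. Hence the representations of $G$ are exactly the $2$-adically graded modules.

On a graded module, $g_0x$ acts by $g_0^j$ in degree $j$, and this makes sense for every unit $g_0$. If $L$ is bounded below, then all additive power series with $g_0$ invertible act on $\prod_jL^j\otimes R$. These operators are multiplicative, and $g^*x=g(x)$ for a one-dimensional class $x$ in the cohomology of a space. In particular, the total square is
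\[
\Sq=\wp^*,\qquad\wp(x)=x+x^2 .
\]

Let $\cC$ be the category of graded $P$-modules with an $\A$-action satisfying the Cartan formula. For $L$ bounded below, it contains the completed tensor product $P\hot L$, which is $\prod_jt^{q-j}\otimes L^j$ in degree $q$.

\begin{prop}\label{equiv}
There is a natural $2$-adically graded module structure on $\cM(W)=W/(t-1)W$ such that $\cM$ is an equivalence from $\cC$ to the category of $2$-adically graded modules. It commutes with suspension and takes $\otimes_P$ to $\otimes$. For $L$ bounded below, $\Sq^{-1}$ is an isomorphism $\cM(P\hot L)\to\widehat L$.
\end{prop}

\begin{proof}
Let $G_1\subseteq G$ be the subgroup defined by $g(1)=1$. It preserves $(t-1)W$, so it acts on $\cM(W)$. This gives an equivalence between $\cC$ and the representations of $G_1$, namely the usual one between equivariant sheaves on a homogeneous space and representations of a stabilizer. Explicitly, the inverse takes $V$ to $V\otimes P$, with $V$ in degree zero and
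\[
g^*(vt^j)=g(t)^j\,g_{[t]}^*v,\qquad g_{[t]}(x)=g(tx)/g(t)\in G_1(R[t,t^{-1}]).
\]
To see that this recovers the action on $W=W^0\otimes P$, factor $g(\lambda x)$ as $g(\lambda)\,g_{[\lambda]}(x)$ for a unit $\lambda$, and use that scalings act trivially on $W^0$.

Next we show that $G_1\cong G$. For $\tilde g\in G_1(R)$, the additive polynomial $\tilde g(x)-x$ vanishes at $1$. By division it equals $k\circ\wp$ for a unique additive polynomial $k$ with nilpotent coefficients. Then
\begin{equation}\label{descend}
\wp\circ\tilde g=g\circ\wp,\qquad\text{where } g(x)=x+k(x)+k(x)^2 .
\end{equation}
The first equation shows that $\tilde g\mapsto g$ is a homomorphism preserving the linear coefficient. It is bijective, since $k$ is recovered as the finite sum $\sum_{i\geq0}(g(x)-x)^{2^i}$.

We let $g\in G$ act on $\cM(W)$ by $\tilde g^*$. This gives the equivalence, and the claims about suspensions and tensor products are clear. Finally, \eqref{descend} implies $\tilde g^*\Sq=\Sq g^*$ on $\widehat L\otimes R$, which is the last claim.
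\end{proof}

\subsection{The $E_2$-term}
Write $M(W)$ for the module of germs of $\cM(W)$.

\begin{thm}\label{ext}
For $W$ in $\cC$ and $L$ a bounded below graded $\A$-module, there are isomorphisms
\[
\Ext^s_\A(\Sigma W,L)\cong\Ext^s_\A(M(W),L).
\]
They are natural in both variables and commute with the connecting maps in $L$. For finite $L$ they are isomorphisms of profinite groups.
\end{thm}

\begin{proof}
Taking the coefficient of $t^{-1}$ is an $\A$-linear map $\res:\Sigma P\to\F$. Composition with it is a bijection from the $P$-linear maps $\Psi:W\to P\hot L$ to the linear maps $\psi:\Sigma W\to L$. The inverse is given by
\[
\Psi(m)=\sum_jt^{-j-1}\otimes\psi(\Sigma t^jm).
\]
If $\psi$ is $\A$-linear, then $g^*\Psi(g^*)^{-1}$ is a $P$-linear map with the same residue as $\Psi$. It therefore equals $\Psi$, so $\Psi$ is $\A$-linear. With Proposition \ref{equiv} we get
\[
\Hom_\A(\Sigma W,L)\cong\Hom_\cC(W,P\hot L)\cong\Hom_G(\cM(W),\widehat L)\cong\Hom_\A(M(W),L).
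\]
For finite $L$, these are homeomorphisms for the topology of pointwise convergence.

Now resolve $W$ by sums of suspensions of the projective object $P\otimes\A$ of $\cC$. This is also a free resolution over $\A$. The functor $M$ is exact and has an exact right adjoint, so it takes the resolution to a projective resolution of $M(W)$. The theorem follows.
\end{proof}

Suppose that $\Sigma W\to L$ corresponds to $M(W)\to L$. Since $L$ has a bounded below free resolution, the compatibility with connecting maps shows that the two maps induce the same homomorphism on $\Ext_\A(-,\F)$.

Put $\cM_f=\cM(W_f)$ and $M_f=M(W_f)$. Let $w$ be the total Stiefel--Whitney class of $E$, and define
\[
\gamma:H^*(X)\to\prod_jH^j(f^*MT),\qquad\gamma(a)=\Sq^{-1}(aw\bar u).
\]
For homogeneous $a$, the series $\gamma(a)$ is $a\bar u$ plus terms of higher degree.

\begin{cor}\label{germs}
The module $\cM_f$ is the image of $\gamma$, and the $E_2$-term of \eqref{ass} is $\Ext_\A(M_f,\F)$. The map induced by $\varphi$ comes from the surjection $\rho:M_f\to H^*(f^*MT)$ which takes a germ at $q$ to its component of degree $q$.
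\end{cor}

\begin{proof}
By \eqref{phistar}, $\varphi^*$ corresponds to the $P$-linear map $aU\mapsto a\,e(E)\bar u$. Putting $t=1$ and applying $\Sq^{-1}$ gives $\gamma$. The lowest terms show that $\gamma$ is injective and that $\rho$ is surjective.
\end{proof}

More generally, let $K$ be bounded below of finite type. A map $K\to\hf$ induces a homomorphism $M_f\to H^*(K)$. If this is an isomorphism, the map is a $2$-completion, by comparison of Adams spectral sequences.

For compact $X$, all the series $\gamma(a)$ are finite, so $\rho$ is an isomorphism. This is the theorem of \cite{BS}, and $\gamma$ is essentially the map used there in the proof of Theorem 4.10.

\section{The finite rank case}\label{rank}
In this section $f$ lifts to $BO(d)$, so that $E=F-d$ for a bundle $F$ of rank $d$ over $X$.

We need the following facts from \cite{lannes}, see also \cite{schwartz}, Chapters 3 and 6, and \cite{DH}. The functor $T$ is left adjoint to $\F[t]\otimes-$ on unstable modules, with unit $\eta:H\to\F[t]\otimes TH$. It is exact and commutes with tensor products. The natural surjection $TH\to H$ is an isomorphism if and only if $H$ is locally finite. For a compact Lie group $\Gamma$, $TH^*(B\Gamma)$ is the cohomology of $\coprod BC_\Gamma(g)$, where $g$ runs through the conjugacy classes with $g^2=1$.

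Let $Z$ be a space of finite type with a map $\omega:Z\times\R P^\infty\to X$ and a splitting
\begin{equation}\label{split}
\omega^*F\cong F_+\oplus(F_-\otimes L),
\end{equation}
where $F_\pm$ are bundles over $Z$. Let $Z^\omega$ be the Thom spectrum of $d+F_--F_+$.

Consider a component of $Z$ on which $F_+$ and $F_-$ have ranks $p$ and $q$, and put $E'=F_+-F_--(p-q)$. The map $(\omega,\mathrm{pr}):Z\times\R P^\infty\to X\times\R P^\infty$ pulls $E\otimes(L-1)$ back to $E'\otimes(L-1)+2q-2qL$. Thus it induces a map of towers $\Sigma^{2q}Y'[j-2q]\to Y[j]$, where $Y'$ belongs to $E'$. Composing with the map $\varphi$ of $E'$, we obtain
\[
\varphi_\omega:Z^\omega\to\hf .
\]
In cohomology, this corresponds to the $P$-linear map
\begin{equation}\label{omega}
W_f\to P\hot H^*(Z^\omega),\qquad aU\mapsto\omega^*(a)\,t^{-2q}e(F_+)e(F_-)^{-1}\bar u ,
\end{equation}
where $\bar u$ is the Thom class of $Z^\omega$. If $Z=X$ and $\omega$ is the projection, then $\varphi_\omega=\varphi$.

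The universal example is $X=BO(d)$ and $Z=\coprod_{p+q=d}BO(p)\times BO(q)$. Here we write $H(d)=H^*(X)$, $W_{(d)}=W_f$ and $\Theta_d=H^*(Z^\omega)$. Apart from the grading, $\Theta_d$ is free of rank one over $H^*(Z)=TH(d)$. For an unstable module $H$ with a compatible action of $H(d)$, the product of $\eta$ and \eqref{omega} defines, by Theorem \ref{ext}, a map
\[
\theta_H:M(H\otimes_{H(d)}W_{(d)})\to TH\otimes_{TH(d)}\Theta_d .
\]

\begin{lem}\label{theta}
The map $\theta_H$ is an isomorphism.
\end{lem}

\begin{proof}
Let $L$ be bounded below. Call a map $\cM\to\widehat L$ \emph{tame} if it preserves finite filtrations of $\cM$ and $L$ such that each map of filtration quotients has the form $L'\subseteq\widehat{L'}$. A tame map induces an isomorphism from the germs of $\cM$ to $L$. Tensor products of tame maps are tame. We need two examples.

The first is the free unstable module $F(1)$, which consists of the additive polynomials $a(x)$. We have $TF(1)=F(1)\oplus\F$, and $\eta$ induces the map
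\[
\cM(P\otimes F(1))\to\widehat{F(1)}\oplus\F,\qquad a\mapsto(a\circ\wp^{-1},\,a(1)).
\]
The polynomials with $a(1)=0$ are those of the form $k\circ\wp$, and they are mapped isomorphically onto $F(1)$. Hence the map is tame.

The second is \eqref{omega} in the universal example with $d=1$. Writing Thom classes as Euler classes, we have, up to one suspension,
\[
\cM(W_{(1)})=\tfrac{1+x}{x}\F[x],\qquad\Theta_1=y^{-1}\F[y]\oplus y\F[y].
\]
The map takes a rational function $a(x)$ to its Laurent expansions at $x=0$ and $x=1$ in the local coordinate $y=x+x^2$. The sum of the two expansions is the trace $a(x)+a(1+x)$. The trace is $\F[y]$-linear and takes $(1+x)/x$ to $1/y$. So its image is $y^{-1}\F[y]$, and its kernel is $y\F[y]$. The kernel is mapped isomorphically onto the diagonal copy of $y\F[y]$ in $\Theta_1$. Hence this map is tame too.

Now let $H=H(d)\otimes F(m)$, where $F(m)=(F(1)^{\otimes m})^{\Sigma_m}$ is the free unstable module on a class of degree $m$. By the splitting principle and the properties of $T$, the map $\theta_H$ is obtained from a tensor product of $d$ copies of the second example and $m$ copies of the first by taking invariants under $\Sigma_d\times\Sigma_m$. The exact functor $M$ commutes with taking invariants, so $\theta_H$ is an isomorphism.

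Every $H$ has a presentation by sums of such modules. Both sides of $\theta_H$ are right exact and commute with sums, so the lemma follows.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{finite}
Let $X$ have finite type and let $f$ classify a bundle of rank $d$.
\begin{itemize}
\item[(i)] There is an isomorphism $M_f\cong TH^*(X)\otimes_{TH(d)}\Theta_d$.
\item[(ii)] If $\omega$ is as in \eqref{split} and induces an isomorphism $TH^*(X)\to H^*(Z)$, then $\varphi_\omega:Z^\omega\to\hf$ is a $2$-completion.
\item[(iii)] The map $\varphi:f^*MT\to\hf$ is a $2$-completion if and only if $H^*(X)$ is locally finite over $\A$.
\end{itemize}
\end{thm}

\begin{proof}
Part (i) is Lemma \ref{theta} for $H=H^*(X)$. By \eqref{omega}, the map $M_f\to H^*(Z^\omega)$ is obtained by tensoring $TH^*(X)\to H^*(Z)$ with $\Theta_d$. This proves (ii). Taking $Z=X$, we also see that $\rho$ is an isomorphism exactly when $H^*(X)$ is locally finite. This gives one implication in (iii).

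Suppose that $H^*(X)$ is not locally finite. Then $\Ker\rho$ is non-zero, and by (i) it has a lowest degree $b$. Thus $\Ext_\A^{s,q}(\Ker\rho,\F)$ vanishes for $q-s<b$ and is non-zero for $(s,q)=(0,b)$. The surjections $\rho$ and $\varphi^*$ induce the same map on $\Ext$-groups. By the long exact sequences, $\Ext_\A(\Ker\varphi^*,\F)$ has the same two properties.

The latter is the $E_2$-term for the tower of cofibers of $f^*MT\to Y[d]$. A non-zero class in bidegree $(0,b)$ can neither support nor receive a differential. So the $2$-completed cofiber of $\varphi$ is not contractible.
\end{proof}

Part (ii) applies to every real representation of a compact Lie group $\Gamma$. One takes $Z=\coprod BC_\Gamma(g)$ and lets $F_\pm$ be the eigenspaces of $g$. For the universal bundle over $BO(d)$, the limit is the $2$-completion of $\bigvee_{p+q=d}MTO(p)\wedge\Sigma^qMO(q)$.

\section{The universal bundles}\label{univ}
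We first show that manifolds of odd Euler characteristic become invertible in the limit. For $BO$, $BSO$ and $BSpin$, we then show that $M_f$ is induced from a finite subalgebra of $\A$ and decompose it. The topological consequences are drawn in Section \ref{limit}.

\subsection{Periodicity}
The following extends the invertibility of the class $\xi_2$ in \cite{BS}, Theorem 5.2.

\begin{lem}\label{invert}
Let $X$ be connected and $f$ a loop map. Let $\xi\in\pi_n(f^*MT)$ be represented by a manifold of odd Euler characteristic, and write $\xi$ also for the operator of degree $-n$ which it induces on $\prod_jH^j(f^*MT)$.
\begin{itemize}
\item[(i)] The operator $\xi$ restricts to an automorphism of $\cM_f$. Each element of $\cM_f$ is fixed by $\xi^{2^e}$ for some $e$.
\item[(ii)] Multiplication by $\varphi(\xi)$ comes from an equivalence of towers $\Sigma^nY[d]\to Y[d+n]$, $d$ odd, which induces $\xi$ on $\cM_f$. In particular, $\varphi(\xi)$ is a unit.
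\end{itemize}
\end{lem}

\begin{proof}
The operator $\xi$ is $\A$-linear. Let $a$ be homogeneous with coproduct $\sum a'\otimes a''$. Since $w\bar u$ is grouplike and $\langle\xi,w\bar u\rangle=1$, we have
\begin{equation}\label{unip}
\xi\gamma(a)=\sum\langle\xi,a'w\bar u\rangle\,\gamma(a'')=\gamma(a+\text{terms of lower degree}).
\end{equation}
So $\xi-1$ is locally nilpotent on $\cM_f$, which proves (i).

The class $\xi$ lifts to $f^*MT(n)$. Hence $\varphi(\xi)$ is represented by an element of $\pi_n(S^{n\sigma}\wedge Y)^{hC_2}$. Multiplication by it gives the map of towers, and a map $\mu:W_f\to\Sigma^nW_f$ in $\cC$. As $\varphi$ is a ring map, Corollary \ref{germs} shows that $\cM(\mu)=\xi$. By \eqref{unip},
\begin{equation}\label{mu}
\mu(at^{j+n}U)=\Sigma^n(a+a_1t+a_2t^2+\dotsb)\,t^jU,\qquad\deg a_i=\deg a-i .
\end{equation}
Thus $\Sigma^nY[d]\to Y[d+n]$ is a cohomology isomorphism. Since $n$ is even, it is an equivalence for $d$ odd.
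\end{proof}

Until the end of Section \ref{limit}, we consider the three cases in the table. We drop $f$ from the notation and put $\Omega_*=\pi_*(MT)$.
\[
\begin{array}{|c|c|c|c|c|}
\hline
h&X&\xi&n&\B\\ \hline
0&BO&\R P^2&2&\F\\
1&BSO&\mathbb{C}P^2&4&\A(0)\\
2&BSpin&\mathbb{H}P^2&8&\A(1)\\ \hline
\end{array}
\]

Let $\cK$ be the following set of spectra, with $j$ running through $\Z$. It always contains the $\Sigma^jH\F$. For $h=1$ it also contains the $\Sigma^{4j}H\Z$, and for $h=2$ it also contains the $\Sigma^{8j}ko$ and $\Sigma^{8j}ko\langle2\rangle$. For $K\in\cK$ we have $H^*(K)=\A\otimes_\B N_K$, where $N_K$ is, respectively,
\[
\Sigma^j\B,\qquad\Sigma^{4j}\F,\qquad\Sigma^{8j}\F,\qquad\Sigma^{8j+2}J,\qquad\text{with }J=\A(1)/\A(1)\Sq^3 .
\]
By the theorems of Thom, Wall and Anderson--Brown--Peterson, see \cite{stong} and \cite{ABP}, $MT$ is $2$-locally a wedge of spectra in $\cK$. In particular, its Adams spectral sequence collapses. Moreover, $\Omega_*$ has no odd torsion.

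\subsection{Reduction to a finite subalgebra}
We use generators of $H^*(BO)$ of the kind introduced by Husemoller \cite{husemoller}. Let $\mathrm{AH}(v)=\exp(\sum_iv^{2^i}/2^i)$ be the Artin--Hasse series, reduced mod $2$, and define $z_m\in H^m(BO)$ by
\[
w(v)=\sum_iw_iv^i=\prod_{m\geq1}\mathrm{AH}(z_mv^m).
\]
Then $z_m\equiv w_m$ modulo decomposables. For any derivation $\delta$ of $H^*(BO)$,
\begin{equation}\label{dlog}
\frac{\delta w(v)}{w(v)}=\sum_{j\geq1}v^j\sum_{2^im=j}z_m^{2^i-1}\delta z_m .
\end{equation}
The logarithmic derivative with respect to $v$ shows that the power sums $s_j$ satisfy $s_j=z_j$ for $j$ odd, and of course $s_{2j}=s_j^2$. Applying \eqref{dlog} to the Milnor primitives and using the splitting principle, we get
\begin{equation}\label{Qz}
Q_kz_m=s_{m+2^{k+1}-1}+\sum_{i\geq1,\ 2^i\mid m}z_{m/2^i}^{2^i-1}\,Q_kz_{m/2^i}.
\end{equation}

Let $\alpha(m)$ be the number of ones in the binary expansion of $m$, and put $I=\{m\geq1\mid\alpha(m-1)\geq h\}$. It is known that $H^*(X)$ is a quotient of $H^*(BO)$ which is polynomial on the $w_m$ with $m\in I$, see \cite{stong}. By \eqref{Qz}, $Q_kz_2\equiv z_{2^{k+1}+1}$ modulo $z_1$. It follows that
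\[
H^*(X)=\F[z_m\mid m\in I],
\]
that $z_m=0$ in $H^*(X)$ for $m\notin I$, and that $s_j=0$ for $\alpha(j)\leq h$.

\begin{defi}
A positive integer is special if it has the form $2^a-2^b$. Let $B\subseteq H^*(X)$ be the subalgebra generated by all squares and by the $z_m$ with $m$ not special. Let $\cN=\gamma(B)$.
\end{defi}

The first isomorphism below is a form of results of Pengelley \cite{pengelley} and Stolz \cite{stolz}. The point is that the splitting can be chosen so that it restricts to $\cM$.

\begin{prop}\label{induce}
The subspaces $B\bar u$ and $\cN$ are $\B$-submodules, $\cN$ is closed under the $2$-adic grading, and $\xi$ restricts to an automorphism of $\cN$. If $N$ is the module of germs of $\cN$, then
\[
H^*(MT)=\A\otimes_\B B\bar u,\qquad M=\A\otimes_\B N .
\]
\end{prop}

\begin{proof}
For $j\in I$, let $p_j\in H_j(X)\cong H_j(MT)$ be the primitive class which is non-zero on $w_j$. Let $\partial_j=(p_j\otimes1)\Delta$ be the corresponding derivation of $H^*(X)$, so that $\partial_jw(v)=v^jw(v)$. We put $p_0=1$ and $\partial_0=\mathrm{id}$. Then $\partial_j^2=\partial_{2j}$, so $p_j^2=p_{2j}$.

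By \eqref{dlog}, $\partial_jz_j=1$, and $\partial_jz_m=0$ unless $m/j$ is a non-negative power of $2$. It follows that $B$ is the common kernel of the $\partial_j$ with $j\in I$ special. Note that $2^a-2^b$ lies in $I$ if and only if $a>h$. Let $C_*\subseteq H_*(MT)$ be the subalgebra generated by the corresponding $p_j$.

We compute the Steenrod action on these generators. The space $H^*(MT)$ is spanned by the coefficients of the multiplicative class $\prod_l\beta(x_l)\,\bar u$, where $\beta$ is a generic power series with constant term $1$. Put $\psi(x)=\beta(x)/x$. The value of $p_j$ on this class is the residue of $x^{-j}d\psi/\psi$. Indeed, for $j>0$ both expressions take products of series $\beta$ to sums, and they agree when $\beta$ is linear.

Let $g$ be an additive power series with $g_0=1$ and with inverse $\bar g$. The operator $g^*$ replaces $\psi$ by $\psi\circ g$. By a change of variables, this amounts to replacing $x^{-j}$ by $\bar g(x)^{-j}$. For $j=2^a-2^b$,
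\[
\bar g(x)^{-j}=\Big(\sum_i\bar g_i^{2^b}x^{2^{b+i}}\Big)\big(x^{-2^a}+\text{a power series}\big).
\]
As $d\psi/\psi$ has only a simple pole, we find
\begin{equation}\label{coaction}
p_{2^a-2^b}\circ g^*=\sum_{i=0}^{a-b}\bar g_i^{2^b}\,p_{2^a-2^{b+i}}.
\end{equation}

Hence the dual $C^*$ of $C_*$ is a quotient $\A$-module coalgebra of $H^*(MT)$. The ring map $C_*\to\A_*$ dual to the action on $\bar u$ takes $p_{2^a-2^b}$ to $\zeta_{a-b}^{2^b}$, where the $\zeta_i$ are the conjugate Milnor generators. It is therefore an isomorphism onto
\[
\F[\zeta_1^{2^h},\zeta_2^{2^{h-1}},\dots,\zeta_{h+1},\zeta_{h+2},\dots].
\]
This means that $C^*=\A\otimes_\B\F$.

Now take $\bar g=\wp$, and put $j'=2^a-2^{b+1}$. Since $\Sq^{-1}$ is a coalgebra map, \eqref{coaction} gives $\partial_j\Sq^{-1}=\Sq^{-1}(\partial_j+\partial_{j'})$. Moreover, $\partial_jw=w$. For $c\in H^*(X)$ we conclude that
\[
\partial_j\gamma(c)=\begin{cases}\gamma(\partial_jc+\partial_{j'}c)&\text{if }j'>0,\\ \gamma(\partial_jc)&\text{if }j'=0.\end{cases}
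\]
In the first case, $j'\geq j/2$. Thus $C_*$ preserves $\cM$, and $C_i$ annihilates $\gamma(c)$ for $i>2\deg c$. So the $\A$-linear coaction of $C^*$ restricts to a map
\[
\Delta:\cM\to C^*\otimes\cM
\]
into the uncompleted tensor product. By induction on $j$, its primitives are exactly $\gamma(B)=\cN$. The primitives are preserved by $\B$ and by the $2$-adic projections. They are preserved by $\xi^{\pm1}$ because $H_*(MT)$ is commutative.

Filter $\cM$ by $\cM_i=\Delta^{-1}(C^{\leq i}\otimes\cM)$. The top component of $\Delta$ is an injection $\cM_i/\cM_{i-1}\to C^i\otimes\cN$. For $\theta\in\A^i$ and $m\in\cN$, the element $\theta m$ lies in $\cM_i$ and has top component $[\theta]\otimes m$. Choosing a homogeneous basis of $\A$ as a right $\B$-module, we see that $\A\otimes_\B\cN\to\cM$ is an isomorphism on filtration quotients. Hence it is an isomorphism. Passing to germs gives the claim for $M$. The same filtration argument applies to $H^*(MT)$.
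\end{proof}

\subsection{The structure of $N$}
The identity $Q_i\Sq^{-1}=\Sq^{-1}(Q_i+Q_{i+1})$ holds on one-dimensional classes, and hence on $H^*(X)$. Furthermore, $\gamma(c)=\Sq^{-1}(c)\Sq^{-1}(w)^2\bar u$. For $i<h$ we have $Q_i\bar u=0$, and therefore
\begin{equation}\label{shift}
Q_i(c\bar u)=(Q_ic)\bar u,\qquad Q_i\gamma(c)=\gamma(Q_ic+Q_{i+1}c).
\end{equation}
So we must compute the homology of $B$ with respect to some inhomogeneous differentials. Let
\[
\Pi=\F[z_m^2\mid m\in I\text{ even}].
\]

\begin{lem}\label{koszul}
Let $\K$ be an algebraically closed field of characteristic $2$, and let $Q=c_0Q_0+c_1Q_1+c_2Q_2$ with $c_i\in\K$. Assume either that $h=1$, $c_0\neq0$ and $c_2=0$, or that $h=2$ and $(c_0,c_1)\neq(0,0)$. Then $Q$ preserves $B\otimes\K$, and
\[
\Pi\otimes\K\to H(B\otimes\K;Q)
\]
is an isomorphism.
\end{lem}

\begin{proof}
We extend scalars to $\K$ without changing the notation. The derivation $Q$ has square zero and is linear over the subalgebra $S$ of squares in $H^*(X)$. If $m$ is even and not special, then none of $m+1$, $m+3$, $m+7$ is special. If $m$ is odd, then $Qz_m$ is a square. Hence \eqref{Qz} shows inductively that $Q$ preserves $B$.

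Put $\epsilon=1$ if $c_0\neq0$, and $\epsilon=3$ otherwise. Call an odd number $l\in I$ \emph{exceptional} if $l-\epsilon$ is special. The exceptional numbers are
\[
\begin{array}{lll}
2^a-2^b+1&\text{with }b\geq1\text{ and }a-b\geq h,&\text{if }\epsilon=1,\\
2^a-2^b+3&\text{with }a>b\geq2,&\text{if }\epsilon=3.
\end{array}
\]
The odd special numbers in $I$ are those with $b=1$ in the first list, and those with $b=2$ in the second. Thus $l\mapsto2l-\epsilon$ is a bijection from the exceptional numbers to the exceptional numbers which are not special. For odd $l\in I$, define
\[
y_l=\begin{cases}Qz_{l-\epsilon}&\text{if $l$ is not exceptional,}\\ (Qz_{2l-\epsilon})^{1/2}&\text{if $l$ is exceptional.}\end{cases}
\]

Say that $z_m$ has level $a$ if $2^{a-1}<m\leq2^a$. Order the generators by increasing level, and within each level by decreasing index. We claim that $y_l$ is a non-zero multiple of $z_l$ plus a polynomial in earlier generators.

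Suppose first that $l$ is not exceptional. Put $m=l-\epsilon$, and let $a$ be the level of $z_m$. As $m$ is even and not special, $m\leq2^a-6$. So $z_l$ also has level $a$. The first non-zero term of
\[
c_0s_{m+1}+c_1s_{m+3}+c_2s_{m+7}
\]
is a multiple of $z_l$. An index can exceed $2^a$ only if $m+7=2^a+1$, and then $c_2s_{m+7}=0$. By induction on the level, the remaining terms of \eqref{Qz} involve only generators of lower level.

Suppose next that $l$ is exceptional and $z_l$ has level $a$. Put $m=2l-\epsilon$. As $m$ is odd and not special, $m\leq2^{a+1}-3$. We have
\[
y_l=c_0^{1/2}s_{(m+1)/2}+c_1^{1/2}s_{(m+3)/2}+c_2^{1/2}s_{(m+7)/2}.
\]
The first non-zero term is a multiple of $z_l$. Only the last index can exceed $2^a$. It is then $2^a+1$ or $2^a+2$, and the term vanishes. Any $s_j$ with $l<j\leq2^a$ is either $z_j$ or a power of a generator of lower level. This proves the claim.

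Consequently, replacing any set of the $z_l$ by the corresponding $y_l$ gives a new system of polynomial generators of $H^*(X)$. The same triangularity shows that $B$ is free over $S$ on the square-free monomials in the following elements:
\[
z_m\text{ and }Qz_m\quad(m\text{ even, not special}),\qquad z_{2l-\epsilon}\quad(l\text{ exceptional}).
\]
So $(B,Q)$ is the tensor product over $S$ of the complexes
\[
S\{1,\ z_m,\ Qz_m,\ z_mQz_m\}\qquad\text{and}\qquad S\{1,\ z_{2l-\epsilon}\}.
\]
The first is the sum of the contractible complex $S\{z_m,Qz_m\}$ and the Koszul complex of $y_{m+\epsilon}^2$. The second is the Koszul complex of $y_l^2$. Hence $H(B;Q)$ is the Koszul homology of the sequence $y_l^2$, with $l\in I$ odd. Since $S$ is a polynomial algebra over $\Pi$ on these elements, the homology is $\Pi$.
\end{proof}

By \eqref{shift} and the lemma, for $h\geq1$ we have
\begin{equation}\label{Q0}
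H(B\bar u;Q_0)\cong\Pi\bar u,\qquad H(\cN;Q_0)\cong\gamma(\Pi).
\end{equation}

Let $h=2$. By \cite{BCR}, Theorem 5.2, an ungraded module of any dimension over the exterior algebra on $Q_0,Q_1$ is free if the following holds: after extension to any algebraically closed field, it is acyclic for every non-zero $aQ_0+bQ_1$. Apply Lemma \ref{koszul} with $(c_0,c_1,c_2)$ equal to $(a,b,0)$ and to $(a,a+b,b)$. We find that $B\bar u/\Pi\bar u$ and $\cN/\gamma(\Pi)$ are free. So over this exterior algebra, both $B\bar u$ and $\cN$ are sums of a trivial and a free module.

Write $\tau=Q_0Q_1=\Sq^2\Sq^2=\Sq^3\Sq^1$, and for a module $L$ put $L_0=\Ker Q_0\cap\Ker Q_1$. Then $B\bar u$ and $\cN$ satisfy
\begin{equation}\label{cond}
\Ker\tau=L_0+Q_0L+Q_1L,\qquad L_0/\tau L\xrightarrow{\ \cong\ }H(L;Q_0).
\end{equation}
Since passing to germs is exact, so does $N$.

Let $\Lambda$ be the top class of $\B$. For $h=2$ it is $\tau\Sq^2=\Sq^2\tau$.

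\begin{lem}\label{joker}
Let $L$ be a graded $\A(1)$-module, not necessarily bounded, which satisfies \eqref{cond}. If $H(L;Q_0)$ is concentrated in degrees divisible by $4$, then $L$ is a direct sum of suspensions of $\A(1)$, $J$ and $\F$.
\end{lem}

\begin{proof}
A graded subspace which $\Lambda$ maps isomorphically onto $\Lambda L$ generates a free submodule. Free modules are injective, so we may split it off and assume $\Lambda L=0$.

For $b\in L$ we then have $\Sq^2b\in\Ker\tau$. By \eqref{cond}, $\Sq^3b=Q_0\Sq^2b=\tau c$ for some $c$. The element $b+\Sq^1c$ is killed by $\Sq^3$ and has the same image under $\tau$ as $b$. So there is a graded subspace $V\subseteq\Ker\Sq^3$ which $\tau$ maps isomorphically onto $\tau L$. The map $J\otimes V\to L$ is injective, because $\tau$ spans the socle of $J$.

We have $L=V+L_0+Q_0L+Q_1L$. Iterating this gives $L=J\otimes V+L_0$. The space $L_0$ is spanned by $\tau L$ and by elements $z$ of degree divisible by $4$. For such a $z$, the element $\Sq^2z$ lies in $L_0$ and has degree $2$ mod $4$. Hence $\Sq^2z=\tau v$ with $v\in V$, and $z+\Sq^2v$ is killed by $\Sq^1$ and $\Sq^2$. Thus $J\otimes V$ has a complement with trivial action.
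\end{proof}

\begin{prop}\label{structure}
In each of the three cases, the following hold.
\begin{itemize}
\item[(i)] $N\cong\bigoplus_{K\in\cK}N_K\otimes V_K$, where each vector space $V_K$ has countably infinite dimension.
\item[(ii)] For each finite summand $N'$ of $N$, the map $\rho\xi^{-k}:N'\to\Sigma^{-kn}B\bar u$ is split injective for all large $k$.
\item[(iii)] The map $\rho$ induces an injection $\Ext_\B(B\bar u,\F)\to\Ext_\B(N,\F)$.
\end{itemize}
\end{prop}

\begin{proof}
For a $\B$-module $L$ put $\nu(L)=\Lambda L\oplus H(L;Q_0)$, where the second summand is omitted if $h=0$. The map $\nu(\rho):\nu(N)\to\nu(B\bar u)$ is surjective, by \eqref{Q0} and because $\gamma(c)$ has lowest term $c\bar u$ for homogeneous $c$.

We claim that each non-zero element of $\nu(N)$ has non-zero image under $\rho\xi^{-k}$ for all large $k$. We have injections
\[
\cN\to\prod_jB^j\bar u,\qquad H(\cN;Q_0)\to\prod_jH^j(B\bar u;Q_0),
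\]
the second again by \eqref{Q0} and a look at lowest terms. Let $v$ be an element of either source with non-zero germ at $q$. Choose $e$ such that $\xi^{2^e}v=v$ and $2^e>|q|$. As the germ is non-zero, $v$ has a non-zero component in some degree $q+kn$, where $k\geq0$ is a multiple of $2^e$. Since $\xi^{-k}v=v$, this component is the image of the germ under $\rho\xi^{-k}$. The relation $\rho\xi^{-k}=\xi\rho\xi^{-k-1}$ gives the claim for all larger $k$.

In particular, for $h\geq1$, $H(N;Q_0)$ lies in degrees divisible by $4$. Therefore $N$ and $B\bar u$ are sums of suspensions of $\B$, $\F$ and, if $h=2$, $J$. For $h\leq1$ this is true of every graded module, and for $h=2$ it is Lemma \ref{joker}.

The functor $\nu$ is one-dimensional on each of these indecomposable modules, and it kills all maps between non-isomorphic ones. Here we use that there are no non-zero maps between $J$ and $\Sigma^2\F$. An endomorphism of a finite module is invertible if its diagonal blocks on the isotypic summands are. Hence, among sums of these indecomposables, a map out of a finite module which is injective on $\nu$ is split injective. Similarly, a map to a finite module which is surjective on $\nu$ is split surjective.

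The first statement proves (ii). The second proves (iii), since in each bidegree $\Ext_\B(B\bar u,\F)$ comes from a finite summand of $B\bar u$.

Next we show that only the modules $N_K$ occur in $B\bar u$. By (ii), the same is then true of $N$. In view of \eqref{Q0}, we only have to exclude $\Sigma^{8j+4}\F$ and $\Sigma^{8j+6}J$ when $h=2$. Either would contribute a class of positive filtration to $\Ext_\A(H^*(MSpin),\F)$ in a stem congruent to $5$ mod $8$. By the Anderson--Brown--Peterson splitting, there is no such class.

It remains to count. Each $V_K$ is isomorphic to a homogeneous part of $\Lambda N$ or of $H(N;Q_0)$. These graded spaces are countable and $n$-periodic, and they surject onto $\Lambda B\bar u$ and $\Pi\bar u$. The dimension of $\Pi^{4j}$ tends to infinity with $j$. So it suffices to see that $\Lambda B$ has unbounded dimension along every residue class mod $8$.

Now $\Lambda B$ is an ideal in the integral domain of $\B$-invariants of $B$, and this domain contains all eighth powers in $B$. It is therefore enough to find one non-zero element of odd degree in $\Lambda B$. For $h=0$ we take $z_5$, and for $h=1$ we take $Q_0z_{10}=z_{11}+z_5z_3^2$. For $h=2$, \eqref{Qz} gives $Q_1z_{10}=z_{13}$, $Q_0z_{13}=z_7^2$ and $Q_0z_7=0$. Hence
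\[
\Lambda(z_{10}z_{13}^2)=\Sq^2(z_7^2z_{13}^2)=z_7^6 .
\]
Let $l\in I$ be large, odd and not special. Since $\Sq^iz_l=\binom{l}{i}s_{l+i}$, the coefficient of $z_l$ in $\Lambda(z_{10}z_{13}^2z_l)$ is $z_7^6$. This gives the required element.
\end{proof}

\subsection{The limit}\label{limit}
To determine the homotopy type, we need to realize the projections onto the summands of $M$ in a small range.

\begin{lem}\label{realize}
Let $K\in\cK$ have its lowest cell in dimension $b$, and let $\lambda:N\to N_K$ be $\B$-linear. There is a map $K\to\hM$ which induces $\A\otimes_\B\lambda:M\to H^*(K)$ in degrees at most $b+6$.
\end{lem}

\begin{proof}
We first show that for $K'\in\cK$, every $\A$-linear map $H^*(K')\to H^*(K)$ is induced in this range by a map $K\to(K')^\wedge_2$. This is clear if $K'$ is a suspension of $H\F$. If $K$ is a suspension of $H\F$, it follows from the Adams spectral sequence, since $\A$ is injective over $\B$.

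Otherwise, let $b'$ be the degree of the generator of $H^*(K')$. We may assume $0\leq b'-b\leq6$. If $b'=b$, then $K'=K$, and the map is zero or the identity. In the three remaining cases the map is zero, for the following reasons.
\begin{itemize}
\item In degree $4$, $\A/\A\Sq^1$ is spanned by $\Sq^4$, which is not killed by $\Sq^1$.
\item $H^2(ko)=0$.
\item In degree $6$, $\A/\A\Sq^3$ has the basis $\Sq^6$, $\Sq^4\Sq^2$. The kernel of $\Sq^1$ is spanned by $\Sq^4\Sq^2$, and $\Sq^2\Sq^4\Sq^2=\Sq^6\Sq^2\neq0$.
\end{itemize}
By the splitting of $MT$, every map $H^*(\Sigma^{-kn}MT)\to H^*(K)$ is therefore induced in the range by a map $K\to\Sigma^{-kn}MT^\wedge_2$.

Let $N'$ be a finite summand of $N$. By Proposition \ref{structure} (ii), the restriction of $\lambda$ to $N'$ factors through some $\rho\xi^{-k}$. Composing with $\xi^{-k}\varphi$, we obtain a map $K\to\hM$ with the required effect on $\A\otimes_\B N'$. As $N'$ grows, such maps form a decreasing family of non-empty closed subsets of the compact group $[K,\hM]$. Any map in the intersection will do.
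\end{proof}

Let $F^r_q\subseteq\Omega_*[\xi^{-1}]_q$ be the group of fractions $a/\xi^k$ such that $a$ lies in the image of $\pi_{q+kn}(MT(q+kn-r))$. By the Pontryagin--Thom construction, this is the filtration described in the introduction.

\begin{thm}\label{main}
Let $X$ be $BO$, $BSO$ or $BSpin$.
\begin{itemize}
\item[(i)] The Adams spectral sequence \eqref{ass} collapses at the $E_2$-term.
\item[(ii)] The map $\varphi$ extends to an injective ring homomorphism $\Omega_*[\xi^{-1}]\to\pi_*(\hM)$, which induces isomorphisms of topological groups
\[
\varprojlim_r\ \Omega_*[\xi^{-1}]_q/F^r_q\cong\pi_q(\hM).
\]
\item[(iii)] There is a homotopy equivalence $\hM\simeq\prod_{K\in\cK}\prod_\N K^\wedge_2$.
\end{itemize}
\end{thm}

\begin{proof}
(i) By Corollary \ref{germs} and Proposition \ref{induce}, the $E_2$-term is $\Ext_\B(N,\F)$. This is the topological product of the $\Ext$-groups of the indecomposable summands of $N$. By Lemma \ref{invert}, the maps $\xi^{-k}\varphi:\Sigma^{-kn}MT\to\hM$ induce maps of spectral sequences, given on $E_2$ by $(\rho\xi^{-k})^*$. Their images consist of permanent cycles. By Proposition \ref{structure} (ii), the union of these images is dense. The differentials are continuous, so they all vanish.

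(ii) The extension exists by Lemma \ref{invert}. By (i) and Proposition \ref{structure} (iii), $\varphi$ is injective on $E_\infty$-terms. As $\Omega_*$ has no odd torsion, $\varphi$ is injective on $\Omega_*$, and hence on $\Omega_*[\xi^{-1}]$.

Let $D$ be the closure of the image in $\pi_q(\hM)$. The elements of $D$ of Adams filtration at least $s$ form a compact group, whose image in $E_\infty^{s,q+s}$ is dense. So this image is everything. Thus $D$ is the whole group modulo any Adams filtration. The Adams filtration of each finite group $\pi_q(Y[d])$, $d$ odd, is finite, so $D=\pi_q(\hM)$.

It remains to show that, for $d=q-r$ odd, $F^r_q$ is the kernel of $\Omega_*[\xi^{-1}]_q\to\pi_q(Y[d])$. Write an element as $a/\xi^k$ with $k$ large, and put $q'=q+kn$ and $d'=d+kn$. By Lemma \ref{invert} (ii), the element lies in the kernel if and only if $\varphi(a)$ lifts to $\hM(d')$.

Choose $m>\max(q',d')$. Then $\pi_{q'}(MT(m))=\Omega_{q'}$ and $\pi_{q'}(\hM(m))=\pi_{q'}(\hM)$. By Proposition \ref{model}, $\varphi(a)$ lifts to $\hM(d')$ if and only if the image of $a$ in $\pi_{q'}(\MT(m,m-d'))$ is zero. Likewise, $a$ lifts to $MT(d')$ if and only if its image in $\pi_{q'}(MT(m,m-d'))$ is zero. For large $k$ we have $q'<2d'-2$, and then the two conditions agree by the last statement of Proposition \ref{model}.

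(iii) For each $K\in\cK$, choose a vector space basis of the dual space $V_K^\vee\cong\F^\N$. Each basis element defines a projection $N\to N_K$, and Lemma \ref{realize} provides a corresponding map $K\to\hM$. Let $\Phi$ be the wedge of all these copies of the spectra $K$. We get a map $\Phi\to\hM$.

Let $A$ be a finite $2$-torsion spectrum whose cohomology is isomorphic to $\A(1)$ as an $\A(1)$-module, see \cite{DM1}. Then $H^*(A)$ is injective over $\B$. By Theorem \ref{ext}, the Adams spectral sequence for maps from $A$ to $\hM$ is concentrated on the zero line, and so is the one for maps from $A$ to $K$. Thus
\[
[\Sigma^qA,\hM]=\Hom_\A(M,H^*(\Sigma^qA))=\bigoplus_{K\in\cK}[\Sigma^qA,K]\otimes V_K^\vee ,
\]
where only finitely many $K$ contribute. A map $H^*(K)\to H^*(\Sigma^qA)$ vanishes more than $6$ degrees above the generator. Hence the range in Lemma \ref{realize} suffices to conclude that $[\Sigma^qA,\Phi]\to[\Sigma^qA,\hM]$ is an isomorphism for all $q$.

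So the cofiber of $\Phi\to\hM$ becomes contractible after smashing with the dual of $A$. By the K\"unneth theorem, $\Phi\to\hM$ is an isomorphism on mod $2$ homology.

Each basis element of $V_K^\vee$, viewed as a sequence of zeros and ones, also defines a map $K\to\prod_\N K^\wedge_2$. The resulting map $\Phi\to\prod_K\prod_\N K^\wedge_2$ is again an isomorphism on $[\Sigma^qA,-]$, and hence on mod $2$ homology.

Both targets are homotopy limits of bounded below $2$-complete spectra, so they are $H\F$-local \cite{bousfield}. Thus both are the $H\F$-localization of $\Phi$.
\end{proof}

The theorem answers the questions left open in \cite{BS}, Section 5.3. In the notation used there:

\begin{cor}
In the oriented case, $K^*$ vanishes in dimensions not divisible by $4$, the Adams spectral sequence collapses, and $\Hom_\A(H^*,\Z/2)[\xi_2^{-2}]$ detects all the indecomposables of $WH^*$.
\end{cor}

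\begin{proof}
The dual of $K^q$ is $E_2^{s,q+s}$ for any $s>0$, so the first claim follows from Proposition \ref{structure} (i). The class $\xi_2^2$ is that of $\mathbb{C}P^2$. So the last claim is the case $s=0$ of the density shown in the proof of Theorem \ref{main} (i).
\end{proof}

\subsection{Two counterexamples}
Lemma \ref{invert} holds for every loop map, so one might expect the same of Theorem \ref{main} (ii). There are symplectic manifolds of positive dimension with odd Euler characteristic \cite{roush}, and the statement thus makes sense for $BSp$. However:

\begin{prop}
For $X=BSp$, the fractions $a/\xi$ of symplectic cobordism classes, with $\xi$ of odd Euler characteristic, are not dense in $\pi_8(\hf)$.
\end{prop}

\begin{proof}
Evaluation of $\tilde w_8$ is a continuous homomorphism $\pi_8(\hf)\to\F$. By \eqref{phistar} and \eqref{mu}, its value on $a/\xi$ is the Euler characteristic of $a$ mod $2$. Floyd \cite{floyd} proved that a stably symplectic manifold is an unoriented boundary unless its dimension is divisible by $16$. So $16$ divides the dimension of $\xi$ but not that of $a$, and the value is zero.

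On the other hand, let $Z$ be a point and let $\omega:\R P^\infty\to BSp(1)$ be induced by the center. Then $F_+=0$ and $F_-=\R^4$, so $\varphi_\omega$ gives a map $S^8\to\hf$. By \eqref{omega}, the value of $\tilde w_8$ on it is $\res(t^7t^{-8})=1$.
\end{proof}

\begin{prop}
There is a space $X$ of finite type with locally finite cohomology, and a map $f:X\to BO$, for which $\varphi$ is not a $2$-completion.
\end{prop}

\begin{proof}
Let $X=\Omega\Sigma\R P^2$, and let $f$ be the loop map extending the stable tangent bundle of $\R P^2$. By the James splitting, $H^*(X)$ is a sum of finite modules. The manifold $\R P^2$ defines a class in $\pi_2(f^*MT)$, so $\hf$ is $2$-periodic by Lemma \ref{invert}. It is not contractible, as $\tilde w_0$ detects the unit. Hence it is not bounded below.
\end{proof}

\end{document}
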